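# The Loewy Series of a p-Group Algebra is Monotonic for Large p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite $p$-group and let $I$ be the radical of its group algebra in characteristic $p$. The numbers $\dim I^i/I^{i+1}$ form a symmetric sequence. Whether they increase up to the middle is an old question, and for small primes they need not. We prove that there is an absolute constant $p_0$ such that they do for every prime $p\ge p_0$ and every finite $p$-group. No restriction is placed on the order, class, exponent or rank. We do not determine the least possible $p_0$.

## Introduction

Our subject is the shape of a modular group algebra.

Let $G$ be a finite $p$-group, $\mathbb F$ a field of characteristic $p$, and $I$ the radical of $\mathbb FG$. Put $c_i=\dim I^i/I^{i+1}$. This is also the minimal number of generators of the left ideal $I^i$. Write $[N]_t=1+t+\cdots+t^{N-1}$. Jennings [6] showed that
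$$H_G(t):=\sum_i c_it^i=\prod_{n\ge1}[p]_{t^n}^{\,d_n},\tag{1}$$
where $p^{d_n}$ is the order of the $n$th factor of the Jennings series of $G$. In particular $c_i=c_{s-i}$, where $s=\deg H_G$. The Loewy series is called *monotonic* if $c_{i-1}\le c_i$ for $1\le i\le s/2$.

The question whether it is always monotonic was discussed by Manz and Staszewski [8]; see also Shalev [11]. The asymptotic shape of the sequence is studied in [12]. Monotonicity can fail for small primes. There is a group of order $3^6$, recorded in [4], for which the $c_i$ are
$$1,\,3,\,9,\,16,\,30,\,42,\,62,\,72,\,87,\,85,\,87,\,72,\,\ldots$$
The question that remains is whether such failures are confined to small primes. To our knowledge, monotonicity for all $p$-groups has not been established for any prime. Our main result is:

**Theorem 1.** *There is an absolute constant $p_0$ such that, for every prime $p\ge p_0$, the Loewy series of every finite $p$-group is monotonic.*

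Example 6.1 shows that the conclusion fails for $p=5$. The constant given by our proof is very large, and we leave open whether $p_0=7$ will do.

Products like (1) also occur in the theory of partitions. Almkvist [1] studied the unimodality of $\prod_{n\le m}[N]_{t^n}$ by refining a Fourier method of Odlyzko and Richmond [10]. His conjecture on these polynomials was recently proved by Mao, Shi and Zhu [9]. From [1, 10] we take the idea of inserting one factor at a time and estimating only the central coefficients.

In (1), however, the multiplicities $d_n$ are unbounded, and the degrees $n$ may be spread over arbitrarily many powers of $p$. Some group theory is also unavoidable, since the analogue of Theorem 1 for restricted Lie algebras is false for every odd $p$ (Example 6.2).

In Section 2 we divide the sequence $(d_n)$ into a dense initial part and a sparse remainder. The remainder consists of levels $(d_{p^k},d_{2p^k},\ldots)$, each of which is the dimension sequence of a Lie algebra generated in degree one. Section 3 treats any number of levels of bounded size, by comparison with a spline. Section 4 treats the dense part and the levels of large size, by a uniform Fourier estimate. Theorem 1 is proved in Section 5, and the examples are in Section 6.

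## 1. Preliminaries

Throughout, $p$ is an odd prime, and $\operatorname{ord}(n)$ is the exponent of $p$ in $n$.

### The Jennings series

Let $\gamma_a=\gamma_a(G)$ be the lower central series of $G$. Let $P(a,k)=\gamma_a^{p^k}$ be the subgroup generated by the $p^k$th powers in $\gamma_a$. The Jennings series is
$$D_n=\prod_{ap^k\ge n}P(a,k).$$
Put $L_n=D_n/D_{n+1}$. For the following facts we refer to [6], [7] and [2, Chapters 11 and 12].

**Proposition 1.1.** *We have $[D_m,D_n]\le D_{m+n}$ and $D_n^p\le D_{pn}$. Commutators and $p$th powers make $L=\bigoplus L_n$ a graded restricted Lie algebra over $\mathbb F_p$. Formula (1) holds with $d_n=\dim L_n$.*

The next proposition is a standard consequence of the Hall–Petrescu formula [5, III.9.4].

**Proposition 1.2.** *If $X=\langle u,v\rangle$, then*
$$(uv)^{p^k}\equiv u^{p^k}v^{p^k}\pmod{\ \gamma_2(X)^{p^k}\prod_{r=1}^k\gamma_{p^r}(X)^{p^{k-r}}}.$$

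### Unimodal polynomials

Call a polynomial $F$ *symmetric of radius $R$* if it has nonnegative coefficients, has degree $2R$, and satisfies $t^{2R}F(1/t)=F(t)$. All our radii are integers. For $x\in\mathbb Z$, write $F\langle x\rangle$ for the coefficient of $t^{R+x}$.

A symmetric $F$ is *unimodal* if $F\langle x\rangle\ge F\langle x+1\rangle$ for all $x\ge0$. It is *concave at $x$* if $F\langle x-1\rangle+F\langle x+1\rangle\le2F\langle x\rangle$. Theorem 1 asserts that $H_G$ is unimodal.

**Lemma 1.3.** *Let $F$ be unimodal, let $Y$ be symmetric of radius $R$, and let $N$ be odd.*

1. *If $Y$ is unimodal, so is $FY$.*
2. *$[N]_t\,F(t^N)$ is unimodal.*
3. *If $\deg Y<N$, then $[N]_tY$ is unimodal.*
4. *If $FY$ is concave at every $x$ with $|x|\le R$, then $FY$ is unimodal.*

**Proof.** (1): After centering, a unimodal polynomial is a nonnegative combination of polynomials $[M]_t$. The product of two of these is unimodal.

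(2): Each coefficient of $F$ is repeated $N$ times.

(3): The polynomial $(1-t)[N]_tY=Y-t^NY$ has nonnegative coefficients in degrees below $N$, and the radius of $[N]_tY$ is less than $N$.

(4): For $0\le x\le R$, symmetry and concavity give $(FY)\langle x\rangle\ge(FY)\langle x+1\rangle$. For $x\ge R$ the difference is
$$\sum_{|y|\le R}Y\langle y\rangle\bigl(F\langle x-y\rangle-F\langle x-y+1\rangle\bigr)\ge0.\qquad\square$$

## 2. The Structure of the Jennings Dimensions

All sequences in this section consist of nonnegative integers, are indexed by the positive integers, and have finite support. The *size* $|d|$ of a sequence $d$ is its sum, and we put $H_d=\prod_n[p]_{t^n}^{d_n}$. A term with a nonintegral index is zero.

**Definition 2.1.** A sequence $\delta$ is a *Lie sequence* if $\delta_a=0$ for $a\ge p-1$, and
$$\delta_2\le\binom{\delta_1}{2},\qquad \delta_{a+1}\le\delta_1\delta_a\quad(a\ge1).$$
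A *tower* is a termwise decreasing family $\delta^{(0)}\ge\delta^{(1)}\ge\cdots$ of Lie sequences which is eventually zero. Its *polynomial* is $\prod_kH_{\delta^{(k)}}(t^{p^k})$.

The two inequalities hold for the dimensions of any graded Lie algebra generated in degree one. They force the support of $\delta$ to be an initial interval.

**Definition 2.2.** A sequence $d$ is *admissible of height $h\ge0$* if the following hold.

- **(A1)** $d_1\ge2$, and $d_n=0$ for $n\ge(p-1)p^h$.
- **(A2)** $d_{ap^k}>0$ for $1\le a\le p-1$ and $0\le k<h$.
- **(A3)** If $d_n>0$, $m\le n$ and $\operatorname{ord}(m)\ge\operatorname{ord}(n)$, then $d_m>0$.
- **(A4)** There is a sequence $b$ with $b_1=d_1$, $\;b_{n+1}\le d_1b_n$ and $b_n\le d_n\le b_n+d_{n/p}$ for all $n$.

A Lie sequence of size at least $2$ is admissible of height $0$, with $b=d$. Our goal in this section is the following.

**Theorem 2.3.** *Let $(d_n)$ be the Jennings dimensions of a finite $p$-group. Let $h\ge0$ be least such that $d_{(p-1)p^h}=0$, and put $m=(p-1)p^h$.*

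1. *The truncation $(d_n)_{n<m}$ is a Lie sequence if $h=0$, and is admissible of height $h$ if $h\ge1$.*
2. *If $n\ge m$ and $d_n>0$, then $n=ap^k$ with $a\le p-2$ and $k>h$.*
3. *For $k>h$, the sequence $(d_{ap^k})_{a\le p-2}$ is a Lie sequence, and $d_{ap^k}\le d_{ap^{k-1}}$.*

Three preparatory results are needed. Let $L'$ be the ordinary Lie subalgebra of $L$ generated by $L_1$, and put $b_n=\dim L'_n$. Thus $L_n'$ is the image of $\gamma_n$ in $L_n$.

**Lemma 2.4.** *The sequences $b$ and $d$ satisfy (A4).*

**Proof.** Only $d_n\le b_n+d_{n/p}$ needs an argument. By the definition of $D_n$, the space $L$ is spanned by iterated $p$th powers of homogeneous elements of $L'$. The identity $\operatorname{ad}(x^{[p]})=(\operatorname{ad}x)^p$ gives first $[L,L']\subseteq L'$, and then $[L,L]\subseteq L'$. By Jacobson's formula, the $p$th power map is therefore additive modulo $L'$. It maps $L_{n/p}$ onto $L_n/L'_n$ if $p\mid n$. If $p\nmid n$, then $L_n=L'_n$. $\square$

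The *weight* of a pair $(a,k)$ is $ap^k$. Call the pair *redundant* if $P(a,k)\le D_{ap^k+1}$. Then $d_n=0$ if and only if every pair of weight $n$ is redundant. By Proposition 1.1, if $(a,k)$ is redundant, so is $(a,k+1)$.

**Lemma 2.5.** *Let $q=p^k$ and $n=aq$. Suppose that $D_{n+1}=D_{n+q}$ and that $(ap^r,k-r)$ is redundant for $1\le r\le k$.*

1. *The map $x\mapsto x^q$ induces a homomorphism $\gamma_a/\gamma_{a+1}\to L_n$, which is onto if $p\nmid a$.*
2. *If $x\in\gamma_a$ and $x^q\in D_{n+1}$, then $[x,y]^q\in D_{n+q+1}$ for all $y\in G$.*
3. *If $(a,k)$ is redundant, so is $(a+1,k)$.*

**Proof.** (1): For $u,v\in\gamma_a$, the error terms in Proposition 1.2 lie in $P(2a,k)$ and in the groups $P(ap^r,k-r)$ with $r\ge1$. All of these lie in $D_{n+1}$, as does $P(a+1,k)$. If $p\nmid a$, every pair of weight $n$ other than $(a,k)$ is redundant by hypothesis, so the map is onto. $\triangle$

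(2) and (3): We may assume $D_{n+q+1}=1$. Then $D_{n+1}=D_{n+q}$ is central. For $0\le s\le k$ put $a_s=n/p^s$. Both assertions are the case $s=k$ of the following claim.

**Claim.** *If $x\in\gamma_{a_s}$ and $x^{p^s}$ is central, then $[x,y]^{p^s}=1$ for all $y$. If $P(a_s,s)$ is central, then $P(a_s+1,s)=1$.*

**Proof of Claim.** We induct on $s$. For $s'<s$, the group $P(a_{s'},s')$ is central by hypothesis, so $P(a_{s'}+1,s')=1$.

Let $u\in\gamma_{a_s}$, $v\in\gamma_{a_s+1}$ and $X=\langle u,v\rangle$. Then $\gamma_i(X)\le\gamma_{ia_s+1}$ for $i\ge2$. So the error terms in Proposition 1.2, for the exponent $p^s$, lie in
$$P(2a_s+1,s)\le D_{2n+1}=1\quad\text{and}\quad P(a_{s-r}+1,s-r)=1\quad(1\le r\le s).$$
Hence
$$(uv)^{p^s}=u^{p^s}v^{p^s}.\tag{2}$$
Take $u=x$ and $v=[x,y]$, so that $uv=x^y$. This gives the first assertion. By (2), the $p^s$th power map is a homomorphism on $\gamma_{a_s+1}$. That group is generated by the commutators $[x,y]$ with $x\in\gamma_{a_s}$, so the second assertion follows. $\square$

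That gaps in the Jennings series propagate is known from Shalev's work [11]. We prove the form we need.

**Proposition 2.6.** *Suppose $d_m=0$, and let $j=\operatorname{ord}(m)$. A pair $(a,k)$ of weight at least $m$ is redundant if $k\le j$ or if $a\ge m/p^j$.*

**Proof.** For $k\le j$ we induct on $k$, and for fixed $k$ on $a$. The pair $(m/p^k,k)$ is redundant because $d_m=0$.

Suppose $(a,k)$ is redundant of weight $n\ge m$. The pairs $(ap^r,k-r)$ with $r\ge1$ are redundant by the induction on $k$. So is every pair of weight strictly between $n$ and $n+p^k$, since its second entry is less than $k$. Thus $D_{n+1}=D_{n+p^k}$, and Lemma 2.5(3) shows that $(a+1,k)$ is redundant.

If $k>j$ and $a\ge m/p^j$, then $(a,j)$ is redundant, and hence so is $(a,k)$. $\square$

**Proof of Theorem 2.3.** (1): We have $L_n=L'_n$ for $n<p$, which settles the case $h=0$. Let $h\ge1$. Condition (A4) follows from Lemma 2.4, and (A3) from Proposition 2.6. If $d_{ap^k}=0$ with $a\le p-1$ and $k<h$, the same proposition gives $d_{(p-1)p^{h-1}}=0$, contrary to the choice of $h$. This proves (A2). In particular $d_2>0$, so $d_1\ge2$. $\triangle$

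(2): By Proposition 2.6, a pair $(a,k)$ of weight at least $m$ is redundant unless $k>h$ and $a\le p-2$. $\triangle$

(3): Since $b_m=0$, we have $b_n=0$ for all $n\ge m$. So $d_{ap^k}\le d_{ap^{k-1}}$ by Lemma 2.4.

Fix $q=p^k$ with $k>h$. By (2) and its proof, Lemma 2.5 applies for every $a\le p-1$. Let $\Lambda=\bigoplus\gamma_a/\gamma_{a+1}$, a Lie ring generated by $\Lambda_1$. For $a\le p-1$, let $Z_a$ be the kernel of the surjection $\Lambda_a\to L_{aq}$. For $a\ge p$, let $Z_a=\Lambda_a$.

Lemma 2.5(2) gives $[Z_a,\Lambda_1]\subseteq Z_{a+1}$, so $Z=\bigoplus Z_a$ is an ideal. Then $\Lambda/Z$ is a Lie algebra over $\mathbb F_p$, generated in degree one, with dimensions $d_q,d_{2q},\ldots,d_{(p-2)q}$. $\square$

## 3. Towers of Bounded Size

The main result of this section is:

**Theorem 3.1.** *For every $K$ there is a number $p_1(K)$ such that, for $p\ge p_1(K)$, every tower with $|\delta^{(0)}|\le K$ has a unimodal polynomial.*

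We begin with products in which all factors have the same length. The proof uses the familiar relation between partition functions and box splines; see [3].

**Proposition 3.2.** *Let $1=a_1\le\cdots\le a_r$ be integers, with $r\ge4$. Suppose that*

- *(i) $a_r<a_1+\cdots+a_{r-1}$, and*
- *(ii) for every integer $q\ge2$, at least three of the $a_i$ are not divisible by $q$.*

*Then there is an $\varepsilon>0$ such that, for all large odd $N$, the polynomial $F=\prod_i[N]_{t^{a_i}}$ is unimodal, and is concave at every $x$ with $|x|\le\varepsilon N$.*

**Proof.** Let $B_k$ be the density of $a_1U_1+\cdots+a_kU_k$, where the $U_i$ are independent and uniform on $[-\frac12,\frac12]$. Put $s_k=(a_1+\cdots+a_k)/2$. The function $B_k$ is even, nonincreasing on $[0,\infty)$, supported on $[-s_k,s_k]$, and of class $C^{k-2}$ for $k\ge2$. For $k\ge3$,
$$a_kB_k'(x)=B_{k-1}(x+a_k/2)-B_{k-1}(|x-a_k/2|).\tag{3}$$

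**Claim.** *For $k\ge2$, $B_k$ is strictly decreasing on $[a_k/2,s_k]$. For $k\ge3$, we have $B_k'(x)<0$ whenever $x>0$ and $|x-a_k/2|<s_{k-1}$.*

**Proof of Claim.** The graph of $B_2$ is a trapezoid or triangle, and the assertion is clear. For $k\ge3$ and $x$ as stated, the interval $(|x-a_k/2|,\,x+a_k/2)$ meets $(a_{k-1}/2,\,s_{k-1})$. So (3) is negative by induction. This covers every $x\in[a_k/2,s_k)$. $\triangle$

Write $B=B_r$ and $s=s_r$. By (i) and the claim,
$$B'>0\ \text{ on }(-s,0),\qquad B''(0)=\frac{2}{a_r}B_{r-1}'(a_r/2)<0.$$

Let $\ell\in\{1,2\}$. The function $(1-t)^\ell/\prod_i(1-t^{a_i})$ has a pole of order $r-\ell$ at $1$. By (ii), its other poles have order at most $r-3$. By partial fractions, its coefficient of $t^n$ is
$$\frac{n_+^{\,r-\ell-1}}{(r-\ell-1)!\,a_1\cdots a_r}+O\bigl((1+|n|)^{r-\ell-2}\bigr),$$
where $n_+=\max(n,0)$. Multiply by $\prod_i(1-t^{Na_i})$ and compare with
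$$B(x-s)=\sum_{S\subseteq\{1,\ldots,r\}}(-1)^{|S|}\frac{\bigl(x-\sum_{i\in S}a_i\bigr)_+^{\,r-1}}{(r-1)!\,a_1\cdots a_r}.$$
We find that, uniformly for $0\le n\le2sN$, the coefficient of $t^n$ in $(1-t)^\ell F$ is
$$N^{r-\ell-1}\bigl(B^{(\ell)}(n/N-s)+O(1/N)\bigr).\tag{4}$$

The radius of $F$ is $s(N-1)$. Choose $0<\varepsilon<1$ with $B''<0$ on $[-2\varepsilon,2\varepsilon]$. For large $N$, the case $\ell=2$ of (4) gives the asserted concavity.

It remains to see that the coefficient of $t^n$ in $(1-t)F$ is nonnegative for $n\le s(N-1)$. For $n\ge s(N-1)-\varepsilon N$, this follows from concavity. For $N\le n\le(s-\varepsilon/2)N$, it follows from (4) with $\ell=1$. For $n<N$, it is a coefficient of $\prod_{i\ge2}(1-t^{a_i})^{-1}$. $\square$

The exponents $1,1,2$, which come from the Heisenberg group, need separate treatment.

**Lemma 3.3.** *Let $N\ge3$ be odd and let $F=[N]_t^2\,[N]_{t^2}$. Then $F$ is unimodal, and*
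$$F\langle x-1\rangle-2F\langle x\rangle+F\langle x+1\rangle=-\tfrac12-\tfrac32(-1)^x\qquad(|x|\le N-1).$$

**Proof.** The left side is the coefficient of $t^{2N-1+x}$ in $(1-t^N)^2[N]_{t^2}$. For $N\le n\le3N-2$, the coefficient of $t^n$ there is $1$ for even $n$ and $-2$ for odd $n$. This proves the formula.

Consequently, for $x=0,1,\ldots,N-1$ the differences $F\langle x\rangle-F\langle x+1\rangle$ are $1,0,2,1,3,2,\ldots$. The remaining differences are coefficients of $(1-t)F$ in degrees below $N$, and these are nonnegative. $\square$

**Proof of Theorem 3.1.** Let $T$ be the polynomial of the tower. Using
$$[p]_u[p]_{u^p}\cdots[p]_{u^{p^{j-1}}}=[p^j]_u,\tag{5}$$
write $T$ as a product of $|\delta^{(0)}|\le K$ factors $[N_i]_{t^{a_i}}$. Here $a_i\le K$, each $N_i\ge p$ is a power of $p$, and
$$\delta_a^{(k)}=\#\{i: a_i=a,\ N_i>p^k\}.$$
If every $a_i$ is $1$, Lemma 1.3(1) applies. Otherwise let $N$ be the largest $N_i$ with $a_i\ge2$.

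Suppose some $N_i$ exceeds $N$. Each such factor is $[N_i]_t$ with $N_i\ge pN$. The product of the factors with $N_i\le N$ has degree less than $K^2N$. For $p\ge K^2$, parts (3) and (1) of Lemma 1.3 finish the proof.

So we may assume $T=FY$, where $F$ collects the factors with $N_i=N$ and $Y$ those with $N_i\le N/p$. The radius $R$ of $Y$ is at most $K^2N/p$. The multiplicities of the exponents $a_i$ in $F$ form a member $\tau$ of the tower, with $\tau_2>0$.

*Case 1: $\tau\ne(2,1,0,\ldots)$.* The exponents in $F$ then include $1,1,1,2$ or $1,1,2,3$, and their values form an interval. So they satisfy the hypotheses of Proposition 3.2. Only finitely many $\tau$ have size at most $K$, and $N\ge p$. Hence, for large $p$, $F$ is unimodal and is concave for $|x|\le\varepsilon N$, where $\varepsilon$ depends only on $K$. Once $2K^2/p\le\varepsilon$, the product $FY$ is concave for $|x|\le R$, and Lemma 1.3(4) applies.

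*Case 2: $\tau=(2,1,0,\ldots)$.* If $Y=1$, use Lemma 3.3. Otherwise $\delta^{(0)}\ne\tau$, so $\delta_1^{(0)}\ge3$ or $\delta_3^{(0)}\ge1$. Thus $Y$ has a factor with $a_i$ odd, and $|Y(-1)|\le Y(1)/p$. For large $p$ we have $2R\le N-1$. By Lemma 3.3, the second difference of $FY$ at any $x$ with $|x|\le R$ is at most
$$-\tfrac12Y(1)+\tfrac32|Y(-1)|\le0.$$
Again Lemma 1.3(4) applies. $\square$

## 4. Admissible Sequences of Large Size

In this section $d$ is admissible of height $h$. The powers of $p$ in its support are $1,p,\ldots,p^{\rho-1}$, where $\rho$ is $h$ or $h+1$. Removing one factor of each of these degrees and using (5), we write
$$H_d=[p^\rho]_t\cdot A,\qquad A=\prod_{i=1}^e[p]_{t^{n_i}},\qquad 1=n_1\le n_2\le\cdots\le n_e.$$

**Theorem 4.1.** *There are absolute constants $K$ and $p_2$ such that $A$ is unimodal whenever $p\ge p_2$ and $|d|>K$.*

We shall induct on the partial products $A_r=\prod_{i\le r}[p]_{t^{n_i}}$, and for this we need to bound their Fourier transforms. All constants implied by $\ll$ in this section are absolute.

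Let $\|y\|$ be the distance from $y$ to $2\pi\mathbb Z$, and put
$$E_N(y)=\frac{\sin(Ny/2)}{N\sin(y/2)}.$$
Then $|E_N(y)|\le\min\{1,\pi/(N\|y\|)\}$.

**Lemma 4.2.**

1. *$|E_p(y)|\le\exp\bigl(-\frac1{41}\min\{1,p^2\|y\|^2\}\bigr)$.*
2. *For every integer $u\ge20$,*
$$\prod_{a=2}^{u-1}|E_N(ay)|\le\min\Bigl\{1,\ \frac{19}{N\min\{1,u\|y\|\}}\Bigr\}^{u/5}.$$

**Proof.** We may assume $0<y\le\pi$.

(1): If $y\ge4/p$, then $|E_p(y)|\le\pi/4$. Otherwise $E_p(y)$ is positive, and is the average of $\cos ky$ over $|k|\le(p-1)/2$. Since $\cos v\le1-v^2/3$ for $|v|\le2$, we get $E_p(y)\le1-(p^2-1)y^2/36$. $\triangle$

(2): Let $g=\min\{\lfloor u/2\rfloor,\lfloor\pi/y\rfloor\}$. Then $\|gy\|\ge\frac13\min\{1,uy\}$. So each pair $\{a,a+g\}$ has a member $a'$ with $\|a'y\|\ge\frac16\min\{1,uy\}$. At least $u/2-2$ such pairs lie in $[2,u-1]$, and no integer is in more than two of them. This gives at least $u/4-1\ge u/5$ such integers $a'$. Since $6\pi<19$, the bound follows. $\square$

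For the next three lemmas, assume $p>160$ and $16^{160}\le r\le e$. Put
$$M=n_r,\qquad\sigma^2=p^2\sum_{i\le r}n_i^2,\qquad\varphi(y)=\prod_{i\le r}E_p(n_iy).$$
Define $j$ by $p^j\le M<p^{j+1}$, and let $u=\lfloor M/p^j\rfloor$. Then $j\le h$ and $M<2up^j$.

Each $n<M$ occurs $d_n$ times among $n_1,\ldots,n_r$, except that a power of $p$ in the support occurs once less. By (A2) and (A3), the list therefore contains
$$ap^k\quad(2\le a\le p-1,\ 0\le k<j)\qquad\text{and}\qquad ap^j\quad(2\le a\le u-1).\tag{6}$$

Fix $y$ with $1/(pM)\le y\le\pi$, and put
$$w=pMy\ge1,\qquad Q=\sum_{i\le r}\min\{1,p^2\|n_iy\|^2\}.$$

**Lemma 4.3.** $|\varphi(y)|\ll w^{-16}$.

**Proof.** Suppose first that $j=0$. If $M\ge160$, then (6) and Lemma 4.2(2) give $|\varphi(y)|\ll\min\{p,w\}^{-32}$. This suffices, since $1\le w\le\pi p^2$.

If $M<160$, we use $d_n\le d_1^n$ for $n<p$, which follows from (A4). As $r\ge16^{160}$, we must have $d_1\ge17$. So $n_1=\cdots=n_{16}=1$, and $|\varphi(y)|\le(\pi/(py))^{16}\ll w^{-16}$.

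Now suppose $j\ge1$, and put $z=p^{j+1}y$. Then $w<pz$ and $w<2uz$.

If $z\ge38$, let $v=\min\{p^j,z\}$. Then $v\ge38$ and $z\le\pi v^2$. Combine the factors in the first list of (6) by means of (5). By Lemma 4.2(2),
$$|\varphi(y)|\le\prod_{a=2}^{p-1}|E_{p^j}(ay)|\le(19/v)^{p/5}\ll2^{-p/5}v^{-32}\ll(pz)^{-16}\le w^{-16}.$$

If $z<38$ and $u<160$, then $w$ is bounded and there is nothing to prove.

If $z<38$ and $u\ge160$, then $\|p^jy\|=z/p$. The second list of (6) gives $|\varphi(y)|\ll\min\{p,uz\}^{-32}$. Finally, $\min\{p,uz\}\ge uz/38>w/76$. $\square$

The next lemma controls arbitrarily large multiplicities.

**Lemma 4.4.** $\sigma^2y^2\le3w^4(1+Q)^{11}$.

**Proof.** We have $\sigma^2y^2=\sum_{i\le r}(pn_iy)^2$, and each term is at most $w^2$. The terms with $pn_iy\le1$ sum to at most $Q$. Each index with $1/p<n_iy\le\pi$ contributes $1$ to $Q$. Hence
$$\sigma^2y^2\le Q+w^2(Q+W),\qquad W=\sum_{\pi/y<n\le M}d_n.$$
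It suffices to show that $W\le w^2(1+Q)^{11}$. We may assume $M>\pi/y$.

*Case 1: $b_n=0$ whenever $\pi/y<n\le M$.* Let $n$ be in this range, with $d_n>0$. Repeated use of (A4) gives $n=n'p^k$, where $k\ge1$, $\ \pi/(py)<n'\le\pi/y$ and $d_n\le d_{n'}$. That interval contains at most one power of $p$, so the $d_{n'}$ sum to at most $Q+1$. Moreover $p^k\le M/n'\le w$, so each $n'$ arises from at most $w$ values of $n$. Thus $W\le w(Q+1)$.

*Case 2: $b_n>0$ for some $n$ with $\pi/y<n\le M$.* By (A4), $d_{n'}\ge b_{n'}>0$ for every $n'\le\pi/y$. The interval $(1/(py),\pi/y]$ contains at least $3/y-1$ integers, and at most two are powers of $p$. So $Q\ge3/y-3$, whence
$$1/y\le1+Q.\tag{7}$$

If $n<M$ and $\|ny\|\ge y/2$, each occurrence of $n$ contributes at least $\min\{1,y^2\}\ge(1+Q)^{-2}$ to $Q$. Thus $d_n\le(1+Q)^3$. This applies to $n=1$, and to at least one of any two consecutive positive integers below $M$.

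By (A4), $b_n\le d_1^2$ for $n\le2$, and $b_n\le d_1^2\min\{d_{n-1},d_{n-2}\}$ for $n\ge3$. So $b_n\le(1+Q)^9$ for all $n\le M$, and
$$d_n\le\sum_{k\ge0}b_{n/p^k}\le M(1+Q)^9.$$
By (7), $M\le w(1+Q)$. Hence $W\le M^2(1+Q)^9\le w^2(1+Q)^{11}$. $\square$

**Lemma 4.5.** *If $r\ge K$ and $p>K$, then $(\sigma/(pM))^6\ge K/5760$.*

**Proof.** Let $S=\sum_{i\le r}n_i^2$. The second list of (6), together with $n_r$, gives
$$S\ge u^3p^{2j}/3\ge uM^2/12.$$
We also have
$$S\ge Kp^{2j}/10\ge KM^2/(40u^2).$$
This follows from $S\ge r$ if $j=0$, and from the first list of (6) if $j\ge1$. Multiply the square of the first inequality by the second. $\square$

**Proof of Theorem 4.1.** By Lemma 4.2(1), $|\varphi(y)|\le\exp(-Q/41)$. Take the geometric mean with Lemma 4.3, and then use Lemma 4.4:
$$|\varphi(y)|\ll w^{-8}\exp(-Q/82)\ll w^{-8}(1+Q)^{-22}\ll(\sigma y)^{-4}.$$
So there is an absolute constant $C\ge1$ with
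$$|\varphi(y)|\le C(\sigma y)^{-4}\qquad(1/(pM)\le y\le\pi).\tag{8}$$
Fix an integer $K\ge\max\{16^{160},\,5760(20C)^6\}$. Let $p>K$ and $|d|>K$. Then $e\ge K$. We show that $A_r$ is unimodal for $K\le r\le e$.

First let $r=K$. By (A2) and (A3), the values $n_1,\ldots,n_K$ form the interval $[1,n_K]$, and $n_K\le K<p$. We check the hypotheses of Proposition 3.2.

- If $n_K\ge5$, the list contains $1,2,3,4,5$, which gives (ii). The terms $1$, $2$ and $n_K-1$ give (i).
- If $n_K\le4$, then (i) is clear. Since $d_n\le d_1^n$ for $n\le 4$ and $K>120$, we have $d_1\ge4$. So $n_1=n_2=n_3=1$, which gives (ii).

There are only finitely many such lists, independently of $p$. Hence $A_K$ is unimodal for $p\ge p_2$, where $p_2>K$ is absolute.

Now let $r>K$, and suppose $A_{r-1}$ is unimodal. By Lemma 1.3(4), it suffices to show that $A_r$ is concave at each $x$ with $|x|\le(p-1)M/2$. Fourier inversion gives
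$$2A_r\langle x\rangle-A_r\langle x-1\rangle-A_r\langle x+1\rangle=\frac{p^r}{\pi}\int_0^\pi4\sin^2(y/2)\,\varphi(y)\cos(xy)\,dy.$$

On $[0,1/(pM)]$ we have $\cos(xy)\ge\frac12$ and $E_p(n_iy)\ge1-(pn_iy)^2/8>0$. So the integrand is nonnegative there, and $\varphi\ge\frac78$ on the subinterval $[0,1/\sigma]$. The integral over $[0,1/(pM)]$ is therefore at least
$$\frac7{16}\cdot\frac4{\pi^2}\int_0^{1/\sigma}y^2\,dy>\frac1{20\sigma^3}.$$
By (8) and Lemma 4.5, the rest of the integral has absolute value at most
$$\frac C{\sigma^4}\int_{1/(pM)}^\infty\frac{dy}{y^2}=\frac{CpM}{\sigma^4}\le\frac1{20\sigma^3}.$$
Thus $A_r$ is concave at $x$. $\square$

## 5. Monotonicity

Let $K$ and $p_2>K$ be as in Theorem 4.1, and put $p_0=\max\{p_1(K),p_2\}$. In this section $p\ge p_0$.

**Proposition 5.1.** *The polynomial of every tower is unimodal.*

**Proof.** We induct on the number of nonzero members of the tower. If $|\delta^{(0)}|\le K$, apply Theorem 3.1. Otherwise $\delta^{(0)}$ is admissible of height $0$, and Theorem 4.1 gives $H_{\delta^{(0)}}=[p]_tA$ with $A$ unimodal. The polynomial of the tower is then
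$$A\cdot\bigl([p]_t\,T(t^p)\bigr),$$
where $T$ is the polynomial of $\delta^{(1)}\ge\delta^{(2)}\ge\cdots$. By induction $T$ is unimodal, and parts (2) and (1) of Lemma 1.3 apply. $\square$

**Proof of Theorem 1.** Let $h$ and $m$ be as in Theorem 2.3. If $h=0$, that theorem shows that $H_G$ is the polynomial of a tower, and we are done.

Let $h\ge1$. The truncation $(d_n)_{n<m}$ is admissible, of size at least $p>K$. By Theorems 2.3 and 4.1,
$$H_G=A\cdot[p^\rho]_t\cdot T(t^{p^{h+1}}),$$
where $A$ is unimodal and $T$ is the polynomial of the tower $\bigl((d_{ap^k})_{a\le p-2}\bigr)_{k>h}$. By Proposition 5.1, $T$ is unimodal.

If $\rho=h+1$, then $[p^\rho]_tT(t^{p^{h+1}})$ is unimodal by Lemma 1.3(2). If $\rho=h$, then $d_{p^h}=0$, and Theorem 2.3(3) forces $T=1$. In either case $H_G$ is a product of unimodal polynomials, and so is unimodal. $\square$

**Corollary 5.2.** *For $p\ge p_0$, the largest number of generators required by a power of the radical of $\mathbb FG$ is attained by $I^{s/2}$, where $s=(p-1)\sum_n nd_n$.* $\square$

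## 6. Examples

The first example shows that the restriction on $p$ must exclude $5$ as well as $3$. We make no claim that it is new.

**Example 6.1.** *A group of order $5^7$ whose Loewy series is not monotonic.*

Let $\zeta$ be a primitive fifth root of unity, let $\lambda=\zeta-1$, and let $V=\mathbb Z[\zeta]/(\lambda^6)$. Put $G=V\rtimes\langle\zeta\rangle$. Then $\gamma_a=\lambda^{a-1}V$ for $a\ge2$, and $G^5=\lambda^4V$. The Jennings degrees, with multiplicity, are $1,1,2,3,4,5,10$. So $H_G$ has radius $52$, and
$$(1-t)H_G\equiv\frac{1-t^5-t^{15}+t^{30}+t^{35}-2t^{50}}{(1-t)(1-t^2)(1-t^3)(1-t^4)}\pmod{t^{55}}.$$
Counting partitions into parts of size at most $4$, we obtain
$$c_{51}-c_{50}=1215-920-478+120+64-2=-1.$$

**Example 6.2.** *A restricted Lie algebra whose Loewy series is not monotonic, for every odd $p$.*

Take the graded restricted Lie algebra with basis $x,y,z,z^{[p]}$, in degrees $1,1,2,2p$. Here $z=[x,y]$ is central and $x^{[p]}=y^{[p]}=(z^{[p]})^{[p]}=0$. It is generated in degree one, and its restricted enveloping algebra has Loewy polynomial $[p]_t^2\,[p^2]_{t^2}$. In degrees $2p-2$ through $2p^2-2$, the coefficients alternate between $(p^2+1)/2$ and $(p^2-1)/2$.

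This algebra has $d_p=0$ and $d_{2p}=1$, which Proposition 2.6 forbids in a group. So Theorem 1 does not follow from the restricted Lie algebra structure of $L$ alone.
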